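\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\roundup}[1]{\lceil{#1}\rceil}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}

\begin{document}

\title[Effective birationality for $3$-folds with $K\equiv 0$]{A short proof of effective birationality for minimal threefolds with numerically trivial canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a nef and big Weil divisor on a minimal $3$-fold $X$ with $K_X\equiv 0$. Chen Jiang showed that $|mL|$ and $|K_X+mL|$ are birational once $m\geq 17$. We give a short proof which uses a single pencil of surfaces and no computation with baskets of singularities. It lowers the bound to $m\geq 15$, also when $L$ is only big and without stable base components.
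\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a \emph{minimal} $3$-fold we mean a projective $3$-fold with $\bQ$-factorial terminal singularities and nef canonical divisor. A linear system is \emph{birational} if the rational map it defines is birational onto its image. When $X$ is minimal and $K_X\equiv 0$, there is no distinguished polarization, and one asks for a number $m$ such that $|mL|$ is birational for every nef and big Weil divisor $L$ on every such $X$.

On smooth surfaces with $K\equiv 0$, any $m\geq 3$ works by Reider \cite{Reider}. In dimension three, Fukuda \cite{F} obtained $m\geq 6$ for smooth $X$, and Oguiso--Peternell \cite{OP} obtained $m\geq 5$ for Gorenstein $X$ with $h^1(\OO_X)=0$. In general $L$ need not be Cartier, and the problem was solved by Jiang.

\begin{thm}[{Jiang \cite[Theorem 1.4]{J}}]\label{jiang}
If $L$ is a nef and big Weil divisor on a minimal $3$-fold $X$ with $K_X\equiv 0$, then both $|mL|$ and $|K_X+mL|$ are birational for every integer $m\geq 17$.
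\end{thm}

This is still the bound recorded in \cite[Theorem 1.2]{Zhu}, and we know of no other proof. The purpose of this paper is to give a simpler one. It yields the following statement, which contains Theorem \ref{jiang} (take $T=-K_X$ or $T=0$).

\begin{thm}\label{main}
Let $X$ be a minimal $3$-fold with $K_X\equiv 0$. If $L$ and $T$ are Weil divisors on $X$, with $L$ nef and big and $T\equiv 0$, then $|K_X+mL+T|$ is birational for every integer $m\geq 15$.
\end{thm}

As in \cite{J}, flops allow one to relax nefness. A divisor $L$ is \emph{without stable base components} if $|lL|$ has no fixed component for all sufficiently divisible $l>0$.

\begin{thm}\label{main2}
Theorem \ref{main} also holds for a big Weil divisor $L$ without stable base components.
\end{thm}

With $17$ in place of $15$, these are \cite[Theorems 1.5 and 1.6]{J}. The proof there cuts $X$ down to a curve by two linear systems. It estimates five invariants, using Reid's orbifold Riemann--Roch formula and Morrison's list of baskets, in seven cases according to the index of $X$. The Gorenstein case has a separate proof, which gives the sharp bound $5$ for that case; we neither use nor reprove this bound.

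Our argument stops at a surface and treats all indices together. From the work of Kawamata and Morrison we take one fact: $X$ has a Gorenstein cyclic cover of degree at most $12$. There are then three steps.
\begin{itemize}
\item[(1)] On the cover, $4L$ has at least $14$ independent sections. As $14>12$, some divisor numerically equivalent to $4L$ moves in a pencil on $X$.
\item[(2)] On a general surface of the resolved pencil, $L$ has square at least $1/12$, and has degree at least $1/\sqrt{12}$ on each curve of non-negative self-intersection.
\item[(3)] A Reider-type lemma now separates two very general points on one surface if $m>4+3\sqrt{12}$, and on two different surfaces if $m>8+2\sqrt{12}$. Both thresholds are less than $15$.
\end{itemize}

Several ideas are borrowed. Summing over the twists $L+iK_X$, and observing that $L$ has integral degree on moving curves of genus one, both come from \cite[Lemmas 2.2 and 4.7(3)]{J}; so does the deduction of Theorem \ref{main2} from Theorem \ref{main}. Applying a Reider-type theorem for $\bQ$-divisors to the fibers of a pencil is a method used by M.~Chen \cite{Chen} for $3$-folds of general type. Such theorems are due to Ein--Lazarsfeld \cite{EL} and Ma\c{s}ek \cite{Masek}, and we prove the version we need by Sakai's method \cite{Sakai2}. What we add is the uniform pair of estimates (1) and (2), which makes the second linear system and the case analysis unnecessary. No result proved in \cite{J} is assumed.

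Section \ref{prelim} fixes notation and states the results we quote. Section \ref{criterion section} carries out step (3) for an arbitrary pencil. Section \ref{last} contains steps (1) and (2) and the proofs of the theorems.

\section{Preliminaries}\label{prelim}

The theorems hold over any algebraically closed field of characteristic zero; by the Lefschetz principle we work over $\bC$. Our terminology is that of \cite{KM}. Curves are irreducible and reduced. A \emph{very general} point is one outside a suitable countable union of proper closed subsets.

\subsection{Vanishing}

We use the Kawamata--Viehweg theorem \cite[Section 1-2]{KMM} in two forms. If $V$ is projective and terminal, $D$ is Cartier, and $D-K_V$ is nef and big, then $H^i(V,D)=0$ for $i>0$. If $V$ is smooth and projective, and $Q$ is a nef and big $\bQ$-divisor whose fractional part has simple normal crossing support, then $H^i(V,K_V+\roundup{Q})=0$ for $i>0$. When $V$ is a surface, the normal crossing hypothesis can be dropped (Sakai \cite{Sakai1}; see also \cite[Section 1]{Masek}).

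\subsection{Fibration defined by a pencil}\label{setting}

Let $L$ be a nef and big Weil divisor on a normal $\bQ$-factorial projective $3$-fold $X$. Suppose that $k$ is a positive integer and $A\equiv kL$ is a Weil divisor with $h^0(A)\geq 2$. Choose a pencil $\{A_t\}_{t\in\bP^1}\subset |A|$ and a resolution $\pi\colon Y\to X$ on which it defines a morphism $Y\to\bP^1$, with fibers $Y_t$. Then
$$\pi^*A_t=Y_t+R$$
for an effective $\bQ$-divisor $R$ independent of $t$. After further blow-ups, $\Sigma:=\Exc(\pi)\cup\Supp R$ is a simple normal crossing divisor.

Let $Y\xrightarrow{f}\Gamma\to\bP^1$ be the Stein factorization, and let $a$ be the degree of $\Gamma\to\bP^1$. Put $\mu=k/a$ and $\Delta=R/a$. A fiber $S$ of $f$ satisfies
\begin{equation}\label{mu}
\mu\,\pi^*L\equiv S+\Delta,\qquad 0<\mu\leq k.
\end{equation}
If $S$ is general, then it is smooth, it is not contained in $\Sigma$, and $S+\Sigma$ has simple normal crossings. Moreover, $\pi(S)$ has coefficient one in some $A_t$, and
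$$H:=(\pi^*L)|_S$$
is nef and big.

\subsection{Known results on terminal $3$-folds}

Terminal $3$-fold singularities are isolated and rational, hence Cohen--Macaulay \cite[Chapter 5]{KM}. We quote three further results.

\begin{thm}\label{facts}
Let $V$ be a projective terminal $3$-fold.
\begin{itemize}
\item[(1)] {\rm (Kawamata \cite[Lemma 5.1, Corollary 5.2]{K2})} If $K_V$ is Cartier, then so is every $\bQ$-Cartier Weil divisor on $V$.
\item[(2)] {\rm (Miyaoka \cite{Mi})} If $K_V$ is nef and $\rho\colon W\to V$ is a resolution, then $c_2(W)\cdot\rho^*D\geq 0$ for every nef Cartier divisor $D$ on $V$.
\item[(3)] {\rm (Kawamata \cite{K1,K0}, Morrison \cite{Mo})} If $V$ is minimal, $K_V\equiv 0$, and $K_V$ is not Cartier, then $rK_V\sim 0$ for some positive integer $r\leq 12$.
\end{itemize}
\end{thm}

For (3), see \cite[Section 1, Propositions 1 and 3, and the proofs of Theorems 1 and 2]{Mo}. All three results are also inputs to \cite{J}.

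\section{Birationality criterion}\label{criterion section}

In this section we show that one pencil suffices for birationality, given two lower bounds on its general fiber. No assumption is made on $K_X$.

\subsection{Points on a surface}

The next lemma is a variant of the results of \cite{EL,Masek}; compare \cite[Lemma 2.5]{Chen}. The proof by Zariski decomposition follows the method of \cite{Sakai2}; see also \cite{Eno}.

\begin{lem}\label{surface}
Let $M$ be a nef $\bQ$-divisor on a smooth projective surface $S$, and let $Z$ be a set of $n\geq 1$ points outside $\Supp(\roundup{M}-M)$. Assume that $M^2>(n+1)^2$, and that $M\cdot C\geq n+1$ for every curve $C$ meeting $Z$. Then the evaluation map
$$H^0(S,K_S+\roundup{M})\longrightarrow H^0(Z,\OO_Z)$$
is surjective.
\end{lem}

\begin{proof}
Let $\sigma\colon S'\to S$ be the blow-up of $Z$, with exceptional divisor $E=E_1+\dots+E_n$, and put $G=\sigma^*M-2E$. Since $G^2=M^2-4n>0$ and $G\cdot\sigma^*M>0$, the divisor $G$ is big. Let $G=P+N$ be its Zariski decomposition, so $P$ is a nef and big $\bQ$-divisor, $N\geq 0$, and $P\cdot N=0$. We have $H^1(K_{S'}+\roundup{P})=0$. Hence we may choose a maximal integral divisor $J$ subject to
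$$\roundup{P}\leq J\leq\roundup{G},\qquad H^1(K_{S'}+J)=0.$$
Write $G-J=F-F'$, where $F,F'\geq 0$ have no common component. Then $F\leq N$, and $F$ has the same support as $\roundup{G}-J$. We shall show that this support is disjoint from $E$.

Let $C$ be a component of $F$. If $J\cdot C>0$, then $H^1(C,\omega_C(J))=0$ by duality, and the sequence
$$0\to\OO_{S'}(K_{S'}+J)\to\OO_{S'}(K_{S'}+J+C)\to\omega_C(J)\to 0$$
contradicts the maximality of $J$. Therefore
\begin{equation}\label{negative}
(G-F)\cdot C=(J-F')\cdot C\leq 0\quad\text{for each component $C$ of $F$.}
\end{equation}
It follows that
$$(G-2F)^2=G^2-4(G-F)\cdot F\geq M^2-4n>0.$$
Also $(G-2F)\cdot P=P^2>0$, because $0\leq F\leq N$. Thus $G-2F$ lies in the positive cone, and the Hodge index theorem gives
$$M^2-2\sigma^*M\cdot F=\sigma^*M\cdot(G-2F)\geq\sqrt{M^2(M^2-4n)}>M^2-2(n+1).$$
The last inequality holds because the squares of its two sides differ by $4(M^2-(n+1)^2)>0$. Hence $\sigma^*M\cdot F<n+1$.

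The strict transform of a curve meeting $Z$ has integral coefficient in $F$, and $\sigma^*M$ has degree at least $n+1$ on it. So this coefficient is zero. Consequently $F\cdot E_i\leq 0$ and $(G-F)\cdot E_i\geq 2$ for each $i$. By \eqref{negative}, no $E_i$ is a component of $F$ either.

Thus the effective divisor $\Xi:=\roundup{G}-J$ is disjoint from $E$. Since
$$K_{S'}+J=\sigma^*(K_S+\roundup{M})-\Xi-E$$
has no $H^1$, the sections of $\sigma^*(K_S+\roundup{M})$ vanishing along $\Xi$ already surject onto $H^0(E,\OO_E)=H^0(Z,\OO_Z)$.
\end{proof}

\subsection{Criterion}

\begin{thm}\label{criterion}
In the setting of Subsection \ref{setting}, let $\delta>0$ be a real number such that, on a general fiber $S$,
$$H^2\geq\delta^2,\qquad H\cdot C\geq\delta\quad\text{for every curve $C\subset S$ with $C^2\geq 0$.}$$
If $D\equiv mL$ is a Weil divisor and
$$m>\max\Big\{k+\frac{3}{\delta},\ 2k+\frac{2}{\delta}\Big\},$$
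then $|K_X+D|$ is birational.
\end{thm}

\begin{proof}
The curves of negative self-intersection in smooth fibers of $f$ form countably many algebraic families. Such a curve cannot move within its fiber, so each family sweeps out at most a surface. Remove from $Y$ all these curves, the divisor $\Sigma\cup\Supp\pi^*D$, and the finitely many fibers which are not general. The remaining set $U$ contains the very general point of $Y$. It therefore suffices to separate any two distinct points $x,y\in U$ by sections of $K_X+D$.

Let $S_1,\dots,S_j$ be the fibers meeting $\{x,y\}$. Here $j\in\{1,2\}$, and each $S_i$ contains $n=3-j$ of the two points. For either value of $j$, the assumption on $m$ gives
\begin{equation}\label{enough}
(m-j\mu)\delta>n+1.
\end{equation}
Put $Q=\pi^*D-j\Delta$. Its fractional part is supported in $\Sigma$, and by \eqref{mu},
$$Q-\sum_{i=1}^jS_i\equiv(m-j\mu)\pi^*L$$
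is nef and big. By Kawamata--Viehweg vanishing, the restriction map
$$H^0(Y,K_Y+\roundup{Q})\longrightarrow\bigoplus_{i=1}^jH^0(S_i,K_{S_i}+\roundup{Q|_{S_i}})$$
is surjective. Rounding commutes with restriction here because $S_i+\Sigma$ has simple normal crossings.

On $S_i$ we have $Q|_{S_i}\equiv(m-j\mu)H$. By \eqref{enough} and the choice of $U$, Lemma \ref{surface} applies to $M=Q|_{S_i}$ and $Z=\{x,y\}\cap S_i$. So sections of $K_Y+\roundup{Q}$ take arbitrary values at $x$ and $y$. They are sections of $K_X+D$, since $\pi_*(K_Y+\roundup{Q})\leq K_X+D$.
\end{proof}

The criterion is sharp on the following example, which is also used in \cite{J}.

\begin{example}
Let $X$ be a general hypersurface of degree $10$ in $\bP(1,1,1,2,5)$, and $L=\OO_X(1)$. As $L$ is Cartier and $h^0(L)=3$, we may take $k=\delta=1$. Since $K_X\sim 0$, Theorem \ref{criterion} shows that $|mL|$ is birational for $m>4$. The map given by $|4L|$ factors through the double cover $X\to\bP(1,1,1,2)$.
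\end{example}

\section{Birationality on minimal $3$-folds with $K\equiv 0$}\label{last}

Let $X$ be a minimal $3$-fold with $K_X\equiv 0$, and let $L$ be a nef and big Weil divisor on it. We show that Theorem \ref{criterion} applies with $k=4$ and $\delta=1/\sqrt{12}$.

If $K_X$ is Cartier, put $r=1$ and let $p\colon\tX\to X$ be the identity. Otherwise let $r$ be the least positive integer with $rK_X\sim 0$, and let $p\colon\tX\to X$ be the associated cyclic cover \cite[5.19--5.21]{KM}. In both cases $p$ has degree $r$ and is \'etale in codimension one, $\tX$ is terminal, and $K_{\tX}$ is Cartier and numerically trivial. For any Weil divisor $D$ on $X$,
\begin{equation}\label{eigen}
H^0(\tX,p^*D)=\bigoplus_{i=0}^{r-1}H^0(X,D+iK_X).
\end{equation}
By Theorem \ref{facts}(1) and (3), the nef and big divisor $\tL:=p^*L$ is Cartier, and $r\leq 12$.

\subsection{Estimation of $k$}

\begin{prop}\label{pencil}
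There is a Weil divisor $A\equiv 4L$ with $h^0(X,A)\geq 2$.
\end{prop}

\begin{proof}
Serre duality and $K_{\tX}\equiv 0$ give $\chi(\OO_{\tX})=-\chi(K_{\tX})=-\chi(\OO_{\tX})$, so $\chi(\OO_{\tX})=0$. Let $\rho\colon W\to\tX$ be a resolution which is an isomorphism over the smooth locus. Then $K_W$ is numerically equivalent to a divisor lying over finitely many points, so $K_W\cdot\rho^*\tL\equiv 0$. Vanishing on $\tX$ and Riemann--Roch on $W$ give
$$h^0(l\tL)=\chi(W,l\rho^*\tL)=\frac{l^3}{6}\tL^3+\frac{l}{12}\,c_2(W)\cdot\rho^*\tL\qquad(l\geq 1).$$
By Theorem \ref{facts}(2), $h^0(\tL)>0$. Since $\tL^3$ is a positive integer,
$$h^0(4\tL)=10\tL^3+4h^0(\tL)\geq 14>r.$$
For $D=4L$, one of the $r$ summands in \eqref{eigen} thus has dimension at least two.
\end{proof}

\subsection{Estimation of $\delta$}

Apply the construction of Subsection \ref{setting} to this divisor $A$.

\begin{prop}\label{degree}
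On a general fiber $S$ we have $H^2\geq 1/12$, and $H\cdot C\geq 1/\sqrt{12}$ for every curve $C\subset S$ with $C^2\geq 0$.
\end{prop}

\begin{proof}
Put $\bar S=\pi(S)$. The positive number $rH^2=rL^2\cdot\bar S=\tL^2\cdot p^*\bar S$ is an integer, which proves the first assertion.

Let $S^\nu$ be the normalization of $\bar S$, and let $S_0$ be the minimal resolution of $S^\nu$. Then $\pi|_S$ factors as $S\xrightarrow{\tau}S_0\xrightarrow{g}X$, with $\tau$ birational. We claim that
\begin{equation}\label{adjunction}
4g^*L\equiv K_{S_0}+B\quad\text{for some $\bQ$-divisor $B\geq 0$.}
\end{equation}
Indeed, $X$ is smooth outside a finite set, so adjunction gives $(K_X+\bar S)|_{S^\nu}\sim_{\bQ}K_{S^\nu}+B^\nu$, where $B^\nu\geq 0$ is the conductor. Write the pull-back of this divisor to $S_0$ as $K_{S_0}+B_0$, where $B_0$ pushes forward to $B^\nu$. As $K_{S_0}$ is nef over $S^\nu$, the negativity lemma \cite[Lemma 3.39]{KM} gives $B_0\geq 0$. Now $\bar S$ has coefficient one in some $A_t\equiv 4L$, and $K_X\equiv 0$. So \eqref{adjunction} holds with $B=B_0+g^*(A_t-\bar S)$.

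Since $C^2\geq 0$, the image $C_0=\tau(C)$ is a curve, with $C_0^2\geq C^2\geq 0$. In particular $C$ and $C_0$ are nef. If $C_0^2\geq 1$, the Hodge index theorem gives
$$(H\cdot C)^2=(g^*L\cdot C_0)^2\geq H^2\,C_0^2\geq\frac1{12}.$$

Suppose that $C_0^2=0$. Then $C^2=0$ and $\tau$ is an isomorphism near $C$. By \eqref{adjunction},
\begin{equation}\label{genus}
4H\cdot C\geq K_{S_0}\cdot C_0=K_S\cdot C=2p_a(C)-2.
\end{equation}
Since $X$ is terminal, $K_Y\equiv\sum a_iE_i$, where $E_i$ runs over all $\pi$-exceptional prime divisors and every $a_i$ is positive. Each $E_i|_S$ is effective, so $E_i\cdot C\geq 0$. If some $E_i\cdot C$ is positive, then the even integer $K_S\cdot C=K_Y\cdot C$ is positive, and \eqref{genus} gives $H\cdot C\geq 1/2$. If all $E_i\cdot C$ vanish, then $H\cdot C=\roundup{\pi^*L}\cdot C$ is an integer. It is positive by the Hodge index theorem, so $H\cdot C\geq 1$.
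\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{pencil} and \ref{degree}, we may use Theorem \ref{criterion} with $k=4$, $\delta=1/\sqrt{12}$, and $D=mL+T$. It remains to note that
$$\max\{4+3\sqrt{12},\ 8+2\sqrt{12}\}=8+\sqrt{48}<15.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We follow the reduction in \cite{J}. Choose $l>0$ such that $|lL|$ is non-empty and has no fixed component, a member $\Theta\in|lL|$, and a rational number $\varepsilon>0$ such that $(X,\varepsilon\Theta)$ is klt. Run a $(K_X+\varepsilon\Theta)$-MMP with scaling. As $\Theta$ is big, it terminates \cite[Corollary 1.4.2]{BCHM}.

The curves contracted in the first step are $L$-negative, so they lie in the base locus of $|lL|$. The contraction is therefore small. By the contraction theorem \cite[Theorem 3.7(4)]{KM}, both $K_X$ and $T$ are pull-backs of numerically trivial $\bQ$-Cartier divisors on its target, and hence so are their strict transforms after the step. Thus the step is a crepant isomorphism in codimension one. Its output is again $\bQ$-factorial and terminal, and all hypotheses of the theorem persist.

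By induction, the MMP is a map $X\dashrightarrow X'$, isomorphic in codimension one, to a minimal $3$-fold with $K_{X'}\equiv 0$. The strict transform $L'$ of $L$ is nef and big, and the strict transform $T'$ of $T$ is numerically trivial. Since
$$H^0(X,K_X+mL+T)=H^0(X',K_{X'}+mL'+T'),$$
Theorem \ref{main} on $X'$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCHM} Birkar, C., Cascini, P., Hacon, C.D., McKernan, J.: Existence of minimal models for varieties of log general type. J. Amer. Math. Soc. 23, 405--468 (2010)

\bibitem{Chen} Chen, M.: Some birationality criteria on $3$-folds with $p_g>1$. arXiv:1111.6513

\bibitem{EL} Ein, L., Lazarsfeld, R.: Global generation of pluricanonical and adjoint linear series on smooth projective threefolds. J. Amer. Math. Soc. 6, 875--903 (1993)

\bibitem{Eno} Enokizono, M.: An integral version of Zariski decompositions on normal surfaces. arXiv:2007.06519

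\bibitem{F} Fukuda, S.: A note on Ando's paper ``Pluricanonical systems of algebraic varieties of general type of dimension $\leq 5$''. Tokyo J. Math. 14, 479--487 (1991)

\bibitem{J} Jiang, C.: On birational geometry of minimal threefolds with numerically trivial canonical divisors. arXiv:1501.05745

\bibitem{K1} Kawamata, Y.: Minimal models and the Kodaira dimension of algebraic fiber spaces. J. Reine Angew. Math. 363, 1--46 (1985)

\bibitem{K0} Kawamata, Y.: On the plurigenera of minimal algebraic $3$-folds with $K\equiv 0$. Math. Ann. 275, 539--546 (1986)

\bibitem{K2} Kawamata, Y.: Crepant blowing-up of $3$-dimensional canonical singularities and its application to degenerations of surfaces. Ann. of Math. 127, 93--163 (1988)

\bibitem{KMM} Kawamata, Y., Matsuda, K., Matsuki, K.: Introduction to the minimal model problem. In: Algebraic geometry (Sendai, 1985), Adv. Stud. Pure Math., 10, pp. 283--360. North-Holland, Amsterdam (1987)

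\bibitem{KM} Koll\'ar, J., Mori, S.: Birational geometry of algebraic varieties. Cambridge Tracts in Mathematics, 134. Cambridge University Press (1998)

\bibitem{Masek} Ma\c{s}ek, V.: Very ampleness of adjoint linear systems on smooth surfaces with boundary. Nagoya Math. J. 153, 1--29 (1999)

\bibitem{Mi} Miyaoka, Y.: The Chern classes and Kodaira dimension of a minimal variety. In: Algebraic geometry (Sendai, 1985), Adv. Stud. Pure Math., 10, pp. 449--476. North-Holland, Amsterdam (1987)

\bibitem{Mo} Morrison, D.: A remark on Kawamata's paper ``On the plurigenera of minimal algebraic $3$-folds with $K\equiv 0$''. Math. Ann. 275, 547--553 (1986)

\bibitem{OP} Oguiso, K., Peternell, T.: On polarized canonical Calabi--Yau threefolds. Math. Ann. 301, 237--248 (1995)

\bibitem{Reider} Reider, I.: Vector bundles of rank $2$ and linear systems on algebraic surfaces. Ann. of Math. 127, 309--316 (1988)

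\bibitem{Sakai1} Sakai, F.: Weil divisors on normal surfaces. Duke Math. J. 51, 877--887 (1984)

\bibitem{Sakai2} Sakai, F.: Reider--Serrano's method on normal surfaces. In: Algebraic geometry (L'Aquila, 1988), Lecture Notes in Math., 1417, pp. 301--319. Springer, Berlin (1990)

\bibitem{Zhu} Zhu, M.: On explicit birational geometry for weak Fano varieties and polarised Calabi--Yau varieties. arXiv:2301.07462

\end{thebibliography}

\end{document}
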